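\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Tt}{T^2}
\newcommand{\ft}{\mathfrak t}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}

\title{A maximum principle for toric ALE instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

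\begin{document}

\begin{abstract}
Andersson, Dahl, and Nilsson have shown that a Ricci-flat ALE $4$-manifold with an effective isometric action of the $2$-torus is a
multi-Eguchi--Hanson space with collinear centres, provided that its group at infinity is conjugate to a subgroup of $\SU(2)$. This is
a case of the Bando--Kasue--Nakajima conjecture. Their argument depends on an explicit solution of the toric Einstein equations by
solitons. We give a short proof that needs no such formula. Each Killing field of the torus determines a function on the orbit space
that obeys the maximum principle and has boundary values given by the rod vectors. A polynomial barrier and Rolle's theorem show that
one of these functions is constant, and the metric then has the Gibbons--Hawking form.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A complete Ricci-flat $4$-manifold is \emph{asymptotically locally Euclidean} (ALE) if its end approaches the flat cone $\R^4/\Gamma$
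for a finite group $\Gamma$, its \emph{group at infinity}. The basic examples are the multi-Eguchi--Hanson metrics of Gibbons and
Hawking \cite{GH}. They are hyperk\"ahler, and all hyperk\"ahler examples were found by Kronheimer \cite{Kr1,Kr2}. Bando, Kasue, and
Nakajima conjectured that, up to orientation, his list contains every simply connected example \cite[Rem.~(1.8)(3)]{BKN}.

For $\Gamma\subset\SU(2)$ the conjecture is known if the manifold has a spin structure that is trivial on the end \cite{Nak,Dahl}, and
Yan has recently proved it for $|\Gamma|=2$ \cite{Yan}. We are concerned with \emph{toric} ALE instantons, on which the $2$-torus acts
effectively by isometries. Among these, Li and Sun treated the spin manifolds and the case $|\Gamma|=2$
\cite[Props.~A.21, A.24]{LS26}. Andersson, Dahl, and Nilsson then obtained the following result \cite{ADN}, of which we give a new proof.

\begin{introthm}\label{introthm:main}
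Let $(M,g)$ be a toric ALE instanton \textup{(}Definition~\ref{def:toric}\textup{)}, and suppose that its group at infinity $\Gamma$ can
be conjugated into $\SU(2)$ by an element of $\mathrm O(4)$. Then $g$ is a multi-Eguchi--Hanson metric with $|\Gamma|$ collinear
centres. In particular it is hyperk\"ahler for one orientation of $M$.
\end{introthm}

The proof in \cite{ADN} relies on two substantial theorems. One is the solitonic form of Geroch's conjecture
\cite[Thm.~10.1]{Geroch}, which writes the metric in terms of Hankel determinants and leads to the \emph{diamond inequality} for the
rod vectors \cite[Cor.~3.2(d)]{N4}. The other is the classification of the instantons of degree zero \cite[Thm.~7.4]{LS25}, which comes
from a uniqueness theorem for singular harmonic maps. We use neither of them, nor the notion of degree. Our tools are the slice
theorem, the splitting theorem, the classical Weyl--Papapetrou equations, and the maximum principle.

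Here is the argument in outline. The orbit space is a half-plane, whose boundary is divided into rods $I_0,\dots,I_n$ labelled by
lattice vectors $v_0,\dots,v_n$. A Killing field $K$ of the torus determines a Weyl conformal factor $e^{\gamma}$, which equals
$d_j=|\det(v_j,K)|$ on $I_j$ and satisfies $\rho|\Delta\gamma|\le|\nabla\gamma|$. If $\gamma$ is constant, then $g$ is a
Gibbons--Hawking metric. If not, a barrier shows that $|K|^2$ is strictly monotone along any rod on which $d_j$ is largest. Such a rod
cannot be finite, because $K$ vanishes at both ends of a finite rod. The hypothesis on $\Gamma$ provides a lattice vector $K$ with
$d_0=d_n=1$, so the integers $d_1,\dots,d_{n-1}$ must vanish. This leaves only $n\le2$, where the same method applies to another
Killing field.

The strategy is taken from the work of Han, Khuri, Weinstein, and Xiong on stationary black holes \cite{HKWX1}. They found the
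inequality $\rho\Delta\alpha\ge-|\nabla\alpha|$ for a Weyl conformal factor $\alpha$, bounded $\alpha$ by its values on the rods, and
excluded a maximum on a finite rod by a local analysis at a critical point on that rod. The closest precedent for our boundary lemma
(Lemma~\ref{lem:barrier}) is their rigidity statement for functions that are analytic at the axis \cite[\S4]{HKWX2}. The integrality
step is a dual form of the lattice lemma of \cite{ADN}. Our contribution is to apply this strategy to the conformal factors of all
Killing fields of a Riemannian torus action, for which the inequality is two-sided, and to replace the local analysis by one
explicit barrier. The diamond inequality, for every group at infinity, comes out as a by-product (Remark~\ref{rem:diamond}).

\section{Toric ALE instantons and Weyl coordinates}\label{sec:rods}

This section describes the orbit space and its Weyl coordinates. The results are known; see \cite{OR,KL,LS25} and
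\cite[\S2]{ADN}. We give proofs of the global statements, since the definition assumes neither simple connectivity nor any relation
between the action and the chart at infinity.

\subsection{The action at infinity}\label{subsec:end}
Write $\Tt=\ft/2\pi\Lambda$, with a lattice $\Lambda$ in the Lie algebra $\ft$. We identify an element of $\ft$ with its Killing field
and with the dual $1$-form. Let $\det$ be an area form on $\ft$ that takes the values $\pm1$ on the $\Z$-bases of $\Lambda$. On
$\R^4=\C^2$ let $r_1,r_2$ be the moduli of the two coordinates and $r^2=r_1^2+r_2^2$, and let $(S^1)^2$ act by rotating the two factors.

\begin{definition}\label{def:toric}
Let $(M,g)$ be a complete, connected, orientable Ricci-flat $4$-manifold on which $\Tt$ acts effectively by isometries. We call it a
\emph{toric ALE instanton} if the complement of a compact set is diffeomorphic to $\{r>R\}/\Gamma$, for a finite group
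$\Gamma\subset\mathrm O(4)$ acting freely on $S^3$, in such a way that the coordinate derivatives satisfy
$D^k(g-g_{\R^4})=O(r^{-k-\delta})$ for some $\delta>0$ and all $k\ge0$.
\end{definition}

Throughout, $(M,g)$ is a toric ALE instanton and $m=|\Gamma|$. The next lemma uses Bochner's method of linearising an action by
averaging; compare \cite[Prop.~4.38]{LS25}.

\begin{lemma}\label{lem:end}
After an orthogonal change of the chart, $\Gamma\subset(S^1)^2$, and there is an isomorphism $\Tt\cong(S^1)^2/\Gamma$ with the
following properties.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item If $A_X$ is the infinitesimal rotation corresponding to $X\in\ft$, then $X=A_Xx+o(r)$ and $DX=A_X+o(1)$ in the chart.
\item A closed neighbourhood $E$ of infinity in $M$ is equivariantly diffeomorphic to $\{r\ge R'\}/\Gamma$ for some $R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $X$ to $\{r>R\}$. As a Killing field it satisfies $|\nabla^2X|\le C|\mathrm{Rm}||X|\le Cr^{-2-\delta}|X|$. If $s(t)$ is the maximum
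of $1+|\nabla X|$ on $\{R+1\le r\le t\}$, then integration along rays gives $|X|\le Crs(r)$ and
$s(r)\le C+C\int_{R+1}^rt^{-1-\delta}s(t)\,dt$. By Gronwall's inequality $s$ is bounded, and therefore $D^2X=O(r^{-1-\delta})$. So $DX$
converges along rays and its oscillation on large spheres tends to zero. Its limit $A_X$ satisfies the estimates in (i). The matrices
$A_X$ are skew, depend linearly on $X$, and commute with each other and with $\Gamma$.

The time-one flow $\Phi_X$ of the lifted field satisfies $\Phi_X(x)=e^{A_X}x+o(r)$ and $D\Phi_X=e^{A_X}+o(1)$, uniformly for bounded
$X$. For $X\in2\pi\Lambda$ it is a deck transformation, so $\Phi_X=e^{A_X}\in\Gamma$. Hence $\Phi_X$ and $e^{A_X}$ define actions of
the torus $\ft/2\pi m\Lambda$ near infinity. Let $\Psi$ be the average of $e^{-A_X}\Phi_X$ over this torus. Then $\Psi$ commutes with
$\Gamma$, and $\Psi\circ\Phi_X=e^{A_X}\Psi$. Since $\Psi(x)=x+o(r)$ and $D\Psi=\mathrm{id}+o(1)$, it is a diffeomorphism between
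neighbourhoods of infinity. It conjugates the action of $\Tt$ on the end to a linear action on $\R^4/\Gamma$.

This linear action is effective, because an isometry of $M$ that fixes an open set pointwise is the identity. So the $A_X$ form a
$2$-dimensional abelian subalgebra of $\mathfrak{so}(4)$, which we may take to be the Lie algebra of $(S^1)^2$. This torus is its own
centraliser in $\mathrm O(4)$. It therefore contains $\Gamma$, and $\Tt\to(S^1)^2/\Gamma$ is an isomorphism.
\end{proof}

Let $X_1,X_2\in\ft$ correspond to the rotations of the two factors of $\C^2$ at unit speed. Then
\begin{equation}\label{eq:lattice}
\Lambda=\{\alpha X_1+\beta X_2:\ (e^{2\pi i\alpha},e^{2\pi i\beta})\in\Gamma\},\qquad |\det(X_1,X_2)|=m .
\end{equation}
As $\Gamma$ acts freely on $S^3$, the vectors $X_1$ and $X_2$ are primitive in $\Lambda$.

\subsection{Rods and rod vectors}\label{subsec:rods}
The stabiliser of a point acts faithfully on the normal space of its orbit and preserves the orientation. For an orbit of dimension
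$2$, $1$, or $0$ it is therefore a finite subgroup of $\SO(2)$, a circle in $\SO(3)$, or a maximal torus in $\SO(4)$. By the slice
theorem, $N=M/\Tt$ is a surface with boundary and corners. The corners are the fixed points, the other boundary points are the
circle orbits, and the orbits with non-trivial finite stabiliser are isolated cone points in the interior. By Lemma~\ref{lem:end},
$E/\Tt$ is a half-strip $[0,1]\times[R',\infty)$ that contains no fixed points and no cone points.

\begin{lemma}\label{lem:orbit}
The group $\pi_1(M)$ is finite, $N$ is homeomorphic to a closed half-plane, and the action is free over the interior of $N$.
\end{lemma}

\begin{proof}
Each component of the preimage of $E$ in the universal covering $\tilde M$ is a finite covering of $E$. If there were two components,
then $\tilde M$ would have at least two ends. By the splitting theorem \cite{CG} it would be the product of a line and a compact
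manifold, which contradicts the quartic volume growth of $E$. So $\Gamma=\pi_1(E)$ maps onto $\pi_1(M)$.

A connected orbifold covering of $N$, branched only at cone points, pulls back to a connected unbranched covering of $M$. The latter
is trivial over $E$, since $E/\Tt$ is a half-strip, so it has only one sheet. Thus the orbifold fundamental group of $N$ is trivial.
A compact surface with non-empty boundary and with this property is a disc without cone points. We apply this to $N$ with the
half-strip cut off.
\end{proof}

The $n$ fixed points divide $\partial N$ into open intervals $I_0,\dots,I_n$, the \emph{rods}, of which $I_1,\dots,I_{n-1}$ are called
\emph{finite}. The stabiliser over $I_j$ is generated by a primitive \emph{rod vector} $v_j\in\Lambda$, unique up to sign. In normal
coordinates at the $j$th fixed point, $v_{j-1}$ and $v_j$ rotate the two factors of $\C^2$ at unit speed, and they form a $\Z$-basis of
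$\Lambda$. The vectors $v_0,v_n$ are $X_1,X_2$ up to order and signs. Hence $n\ge1$, and
\begin{equation}\label{eq:dets}
|\det(v_{j-1},v_j)|=1\quad(1\le j\le n),\qquad |\det(v_0,v_n)|=m .
\end{equation}
The preimage $S_j$ of the closure of $I_j$ is a smooth invariant surface on which $v_j$ vanishes. Along $S_j$ the form
$\frac12dv_j$ is a unit area form of the normal plane.

\subsection{Weyl coordinates}\label{subsec:weyl}
Let $X,Y\in\ft$ satisfy $\det(X,Y)=1$, let $G$ be their Gram matrix, and put $\rho=|X\wedge Y|=(\det G)^{1/2}$. We recall the local
reduction of the Einstein equations, for which see \cite[\S7.1]{Wald} and, in Riemannian signature, \cite{KL} and
\cite[\S2.1]{LS25}. The functions $*(X\wedge Y\wedge dX)$ and $*(X\wedge Y\wedge dY)$ are constant. They vanish over $\partial N$, so
the planes orthogonal to the orbits are integrable. Over the interior of $N$ we thus have $g=G_{ab}\,d\phi^ad\phi^b+h$, with angles
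$\phi^1,\phi^2$ dual to $X,Y$ and the quotient metric $h$. The function $\rho$ is harmonic for $h$.

Since $X\wedge Y=\rho^2d\phi^1\wedge d\phi^2$, the smooth $1$-form $\frac12*d(X\wedge Y)$ on $M$ equals $\pm*_hd\rho$ over the interior
of $N$. It is therefore closed, and it is exact by Lemma~\ref{lem:orbit}. So there are smooth invariant functions $z$ and $W$ on $M$ with
\begin{equation}\label{eq:W}
dz=\tfrac12*d(X\wedge Y),\qquad W=|dz|^2 ,
\end{equation}
and $z$ is a harmonic conjugate of $\rho$. Taking $X=v_j$, we find that
\begin{equation}\label{eq:Wrod}
W=|Y|^2>0\quad\text{over }I_j,\qquad\text{if }\det(v_j,Y)=1 .
\end{equation}
For the two rotations of flat $\C^2$ one has $\rho=r_1r_2$, $z=\pm\frac12(r_1^2-r_2^2)$, and $W=r^2$. Formula \eqref{eq:W} involves
only the fields, the metric, and their first derivatives. So if $w_j$ is the value of $z$ at the $j$th fixed point, then normal
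coordinates at this point, and Lemma~\ref{lem:end}(i) with \eqref{eq:lattice} at infinity, give
\begin{equation}\label{eq:asymp}
\begin{aligned}
W&\sim r^2, & |z-w_j+i\rho|&\sim r^2/2 &&\text{at the $j$th fixed point},\\
W&\sim r^2/m^2, & |z+i\rho|&\sim r^2/(2m) &&\text{at infinity}.
\end{aligned}
\end{equation}
Here $\sim$ means that the quotient tends to $1$.

\begin{lemma}\label{lem:weyl}
The map $z+i\rho$ is a homeomorphism of $N$ onto the closed upper half-plane, and it is a conformal diffeomorphism of the interiors.
In particular $W$ vanishes only at the fixed points.
\end{lemma}

\begin{proof}
Orient $N$ so that the map is holomorphic in the interior. It is proper by \eqref{eq:asymp}, and the preimage of the real axis is
$\partial N$. On each rod the inward derivative of $\rho$ is $W^{1/2}>0$. By the Cauchy--Riemann equations, $z$ increases strictly along
the oriented boundary, which is thus mapped homeomorphically onto $\R$. So the map has degree one, and a proper holomorphic map of
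degree one is biholomorphic.
\end{proof}

From now on we identify $N$ with $\{\rho\ge0\}$ and number the rods so that $w_1<\dots<w_n$. The symbols $\nabla$ and
$\Delta=\partial_\rho^2+\partial_z^2$ will denote the flat gradient and Laplacian of the half-plane, and we put
$\partial=\partial_\rho-i\partial_z$ and $\bar\partial=\partial_\rho+i\partial_z$. We have $h=e^{2\nu}(d\rho^2+dz^2)$ with
$e^{2\nu}=1/W$. By the references above, Ricci-flatness is expressed by the Weyl--Papapetrou equations
\begin{equation}\label{eq:WP}
(\rho G^{-1}G_\rho)_\rho+(\rho G^{-1}G_z)_z=0,\qquad
\partial\nu=-\frac1{2\rho}+\frac\rho8\operatorname{tr}\bigl((G^{-1}\partial G)^2\bigr).
\end{equation}

\begin{example}\label{ex:mEH}
Put $R_j=(\rho^2+(z-w_j)^2)^{1/2}$, and let $\tau$ and $\phi$ have period $2\pi$. The \emph{multi-Eguchi--Hanson metric} with the
collinear centres $w_1,\dots,w_n$ is the metric completion of
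\begin{equation}\label{eq:GH}
V^{-1}(d\tau+a\,d\phi)^2+V(d\rho^2+dz^2+\rho^2d\phi^2),\qquad \rho>0,
\end{equation}
where
\begin{equation}\label{eq:GHdata}
V=\sum_{j=1}^n\frac1{2R_j},\qquad a=\frac12\sum_{j=1}^n\Bigl(1+\frac{z-w_j}{R_j}\Bigr).
\end{equation}
It is hyperk\"ahler \cite{GH}, and its rod vectors are $\partial_\phi-j\partial_\tau$. In the hyperk\"ahler orientation the spheres
$S_1,\dots,S_{n-1}$ have self-intersection $-2$. One centre gives flat $\R^4$, and two centres give the Eguchi--Hanson metric.
\end{example}

\section{The conformal factor and the maximum principle}\label{sec:max}

In this section we attach a function $\gamma$ to a non-zero element $K\in\ft$. We derive a differential inequality for $\gamma$, compute
its boundary values, and then examine the rods on which these values are extremal.

\subsection{The differential inequality}\label{subsec:ineq}
Put
\[
\lambda=|K|^2,\qquad e^{2\gamma}=\frac{\lambda}{W},\qquad d_j=|\det(v_j,K)|\quad(0\le j\le n).
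\]
Choose $L\in\ft$ with $\det(K,L)=\pm1$, let $\tau,\phi$ be the angles dual to $K,L$, and let $a=g(K,L)/\lambda$. For $\rho>0$ the metric is
\begin{equation}\label{eq:metric}
g=\lambda(d\tau+a\,d\phi)^2+\lambda^{-1}\bigl(e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\bigr).
\end{equation}
The twist form $*(K\wedge dK)$ of a Killing field on a Ricci-flat $4$-manifold is closed. By Lemma~\ref{lem:orbit} it equals $d\omega$
for a smooth function $\omega$ on $M$. By \eqref{eq:metric}, $\omega$ is invariant and
\begin{equation}\label{eq:twist}
(\omega_\rho,\omega_z)=\pm\rho^{-1}\lambda^2(-a_z,a_\rho).
\end{equation}
Substituting \eqref{eq:metric} and \eqref{eq:twist} into \eqref{eq:WP} gives the Riemannian form of the equations of Ernst
\cite{Ernst} for the potentials $\mathcal E_\pm=\lambda\pm\omega$:
\begin{equation}\label{eq:ernst}
\Delta\mathcal E_\pm+\frac{\partial_\rho\mathcal E_\pm}{\rho}=\frac{|\nabla\mathcal E_\pm|^2}{\lambda},\qquad
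\partial\gamma=\rho P_+P_-,\qquad\text{where }P_\pm=\frac{\partial\mathcal E_\pm}{2\lambda}.
\end{equation}

\begin{lemma}\label{lem:ineq}
In the open half-plane, $\rho|\Delta\gamma|\le|\nabla\gamma|$.
\end{lemma}

\begin{proof}
Since $\partial\lambda/\lambda=P_++P_-$, the first equation in \eqref{eq:ernst} reads
$\bar\partial P_\pm=|P_\pm|^2-P_\pm\bar P_\mp-\rho^{-1}\operatorname{Re}P_\pm$. When we apply $\bar\partial$ to the second equation, the
cubic terms cancel, and
\[
\Delta\gamma=P_+P_--P_-\operatorname{Re}P_+-P_+\operatorname{Re}P_-=-\operatorname{Re}(P_+\bar P_-).
\]
On the other hand $|\nabla\gamma|=\rho|P_+||P_-|$.
\end{proof}

So $\Delta\gamma=B\cdot\nabla\gamma$ for a vector field $B$ with $|B|\le1/\rho$. As $B$ is locally bounded, the strong maximum principle
\cite[Thm.~3.5]{GT} applies: if $\gamma$ attains its supremum or its infimum in the open half-plane, then it is constant.

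\subsection{Boundary values}\label{subsec:boundary}
The values of $e^\gamma$ on the axis depend only on the rod vectors, and the next term in its expansion compares $\lambda$ with $\omega$.

\begin{lemma}\label{lem:boundary}
The function $\gamma$ has the following properties.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item $e^\gamma$ is continuous up to each rod $I_j$, where it equals $d_j$.
\item $\min_jd_j\le e^\gamma\le\max_jd_j$.
\item If $d_j\ne0$ and $z\in I_j$, then
\[
\lim_{\rho\to0}\frac{\gamma(\rho,z)-\log d_j}{\rho^2}=\frac{\omega_z^2-\lambda_z^2}{8\lambda^2}\,(0,z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\det(v_j,Y)=1$, then $K=\pm d_jY$ modulo $v_j$. So $\lambda=d_j^2W$ over $I_j$ by \eqref{eq:Wrod}, which proves (i).

At the $j$th fixed point we write $K=\pm d_jv_{j-1}\pm d_{j-1}v_j$, and at infinity we write $mK=\pm d_nv_0\pm d_0v_n$, using
\eqref{eq:dets}. With a suitable order of the factors of $\C^2$, \eqref{eq:asymp} gives
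\[
e^{2\gamma}=\frac{d_j^2r_1^2+d_{j-1}^2r_2^2}{r^2}+o(1)\qquad\text{and}\qquad e^{2\gamma}=\frac{d_n^2r_1^2+d_0^2r_2^2}{r^2}+o(1),
\]
respectively. So all limit values of $e^\gamma$, on the axis and at infinity, lie between $\min_jd_j$ and $\max_jd_j$. Now (ii) follows
from the maximum principle.

For a smooth invariant function $f$ on $M$, the functions $f_z=g(df,dz)/W$ and $f_\rho^2=|df|^2/W-f_z^2$ are continuous up to $I_j$.
Over $I_j$ the form $df$ is a multiple of $dz$, since both are normal to the orbit and fixed by the stabiliser. So $f_\rho\to0$ as
$\rho\to0$. We apply this to $\lambda$ and $\omega$, and obtain (iii) by integrating the real part of the second equation in
\eqref{eq:ernst},
\[
\gamma_\rho=\frac{\rho}{4\lambda^2}\bigl(\lambda_\rho^2-\lambda_z^2-\omega_\rho^2+\omega_z^2\bigr).\qedhere
\]
\end{proof}

\subsection{Extremal rods}\label{subsec:extremal}
The drift $B$ may be unbounded at the axis, so Hopf's boundary point lemma is not available. The following substitute gives quadratic
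growth in place of linear growth.

\begin{lemma}[boundary lemma]\label{lem:barrier}
Let $q\ge0$ be a $C^2$ function on $\{\rho>0\}$ with $\rho\Delta q\le|\nabla q|$. Then either $q$ vanishes identically, or
$\liminf_{\rho\to0}q(\rho,z_0)/\rho^2>0$ for every $z_0\in\R$.
\end{lemma}

\begin{proof}
By the strong maximum principle we may assume that $q>0$, and by a translation that $z_0=0$. Let
\[
b=\rho^2(1-z^2+3\rho),\qquad \Omega=\{0<\rho<1,\ b>0\}.
\]
On $\Omega$ we have $|z|<2$ and $b_\rho>0$, and hence
\[
\rho\Delta b-|\nabla b|\ge\rho\Delta b-b_\rho-|b_z|=\rho^2(9-2\rho-2|z|)>0 .
\]
Choose $\varepsilon>0$ such that $\varepsilon b\le q$ on the segment $\{\rho=1,\ |z|\le2\}$. On the rest of $\partial\Omega$ the
function $b$ vanishes. So if $\varepsilon b-q$ were positive somewhere in $\Omega$, it would have a maximum in $\Omega$. At that point
\[
\rho\Delta q\ge\varepsilon\rho\Delta b>\varepsilon|\nabla b|=|\nabla q|,
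\]
contrary to the hypothesis. Hence $q(\rho,0)\ge\varepsilon b(\rho,0)\ge\varepsilon\rho^2$ for $0<\rho<1$.
\end{proof}

\begin{proposition}\label{prop:extremal}
Suppose that $\gamma$ is not constant.
\begin{enumerate}[leftmargin=*,label=\textup{(\roman*)}]
\item For every finite rod $I_j$ we have $d_j<\max(d_0,d_n)$.
\item If $d_j=\min_kd_k>0$, then $\omega_z$ has no zero on $I_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d_j=\max_kd_k$, which is positive since the rod vectors span $\ft$. By Lemmas~\ref{lem:ineq} and~\ref{lem:boundary}(ii), the
boundary lemma applies to $q=\log d_j-\gamma$. Then Lemma~\ref{lem:boundary}(iii) gives $\lambda_z^2>\omega_z^2$ at every point of
$I_j$. On a finite rod, however, $\lambda$ vanishes at both end points, so $\lambda_z$ has a zero by Rolle's theorem. Thus the maximum
is attained on no finite rod, which proves (i). In case (ii) we take $q=\gamma-\log d_j$ and obtain $\omega_z^2>\lambda_z^2$ on $I_j$.
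\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Two steps remain. We first identify the metric when $\gamma$ is constant for some Killing field, and then use
Proposition~\ref{prop:extremal} to find such a field.

\subsection{Constant conformal factor}\label{subsec:constant}
This step holds for every group at infinity.

\begin{proposition}\label{prop:constant}
If $\gamma$ is constant for some non-zero $K\in\ft$, then $n=m$, and $(M,g)$ is equivariantly isometric to the multi-Eguchi--Hanson
metric with the centres $w_1,\dots,w_n$.
\end{proposition}

\begin{proof}
Scale $K$ so that $\gamma=0$. Then $\lambda=W$, and all $d_j$ equal $1$. So $K=\pm v_0\pm v_1$, and with $L=\pm v_0$ the pair $(K,L)$ is a
$\Z$-basis of $\Lambda$. The angles $\tau,\phi$ then have period $2\pi$, the function $a$ vanishes on $I_0$, and \eqref{eq:metric} has
the form \eqref{eq:GH} with $V=1/\lambda$. It remains to determine $V$ and $a$.

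By \eqref{eq:ernst}, $P_+P_-=0$. The potentials $\mathcal E_\pm$ solve an analytic elliptic system, so they are real analytic for
$\rho>0$, and one of them is constant. Hence $\nabla\omega=\pm\nabla\lambda$, and for the appropriate sign of $L$ equation
\eqref{eq:twist} becomes
\begin{equation}\label{eq:monopole}
a_\rho=\rho V_z,\qquad a_z=-\rho V_\rho .
\end{equation}
So $V$ is harmonic off the axis of $\R^3$, with the cylindrical coordinates $(\rho,\phi,z)$. Since $V=1/W$ is locally bounded along the
rods, it is harmonic across them. By \eqref{eq:asymp}, $V\sim1/(2R_j)$ as $R_j\to0$, and $V\sim m/(2R_1)$ at infinity. The harmonic
function $V-\sum_j1/(2R_j)$ therefore has removable singularities and tends to zero at infinity. So it vanishes, and $n=m$.
The function $a$ is determined by \eqref{eq:monopole} and its vanishing on $I_0$, so it is also given by \eqref{eq:GHdata}. Finally,
$M$ is the metric completion of $\{\rho>0\}$, whose complement is a finite union of surfaces.
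\end{proof}

\subsection{The main theorem}\label{subsec:main}
Together with Example~\ref{ex:mEH}, the following statement contains Theorem~\ref{introthm:main}.

\begin{theorem}\label{thm:main}
Suppose that the group at infinity $\Gamma$ of a toric ALE instanton $(M,g)$ can be conjugated into $\SU(2)$ by an element of
$\mathrm O(4)$. Then the number of fixed points is $|\Gamma|$, and $(M,g)$ is equivariantly isometric to a multi-Eguchi--Hanson metric
with $|\Gamma|$ collinear centres.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:constant} it suffices to find a non-zero $K\in\ft$ for which $\gamma$ is constant.

\emph{The case $n\ge3$.} The group $\Gamma\subset(S^1)^2$ acts freely on $S^3$, so it is generated by an element
$(e^{2\pi i/m},e^{2\pi ik/m})$. An element of $\SU(2)$, viewed as a real $4\times4$ matrix, has the eigenvalues $e^{\pm i\theta}$, each
twice. So we may take $k=\pm1$. By \eqref{eq:lattice}, the field $K=(X_1+kX_2)/m$ lies in $\Lambda$ and has $d_0=d_n=1$. If $\gamma$ were
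not constant, then the integers $d_1$ and $d_2$ would vanish by Proposition~\ref{prop:extremal}(i). This is impossible, since $v_1$ and
$v_2$ are linearly independent.

\emph{The case $n=2$.} Choose the signs so that $\det(v_0,v_1)=\det(v_1,v_2)=1$. Then $v_0+v_2=\kappa v_1$ with
$\kappa=\det(v_0,v_2)=\pm m$. Take
\[
K=v_0-v_2=2v_0-\kappa v_1=\kappa v_1-2v_2 ,
\]
so that $(d_0,d_1,d_2)=(m,2,m)$. If $\gamma$ is not constant, then Proposition~\ref{prop:extremal} shows first that $2<m$, and then that
$\omega_z$ has no zero on $I_1$.

Along $S_1$ the form $dK$ is invariant under the rotations of the normal plane. So it is the sum of a $2$-form tangent to $S_1$ and a
multiple $\sigma\,dv_1$ of the normal area form, where $\sigma$ is a continuous function on $S_1$. Since $K$ is tangent to $S_1$, we have
$K\wedge dK=\sigma K\wedge dv_1$ there. At the two fixed points $dv_0$ and $dv_2$, respectively, are tangent to $S_1$, so $\sigma$ takes
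the values $-\kappa$ and $\kappa$. Hence $\sigma$, and with it $d\omega$, vanishes at a point over $I_1$. So $\gamma$ is constant.

\emph{The case $n=1$.} The field $K=v_0+v_1$ has $d_0=d_1=1$, so $\gamma=0$ by Lemma~\ref{lem:boundary}(ii).
\end{proof}

For an arbitrary toric ALE instanton, the exponent $k$ in the first case is prime to $m$. If $m\in\{1,2,3,4,6\}$, this forces
$k\equiv\pm1\pmod m$. As noted in \cite{ADN}, the hypothesis on $\Gamma$ is therefore automatic for these orders.

\begin{remark}[the diamond inequality]\label{rem:diamond}
Let $\Gamma$ be arbitrary, and suppose that $g$ is not a multi-Eguchi--Hanson metric. By Proposition~\ref{prop:constant}, we may apply
Proposition~\ref{prop:extremal}(i) to both fields $K=v_0\pm v_n$, for which $d_0=d_n=m$. The two inequalities together say that
\[
|\det(v_0,v_j)|+|\det(v_j,v_n)|<|\Gamma|,\qquad 0<j<n .
\]
This is the inequality of \cite[Cor.~3.2(d)]{N4}, which is derived there from the closed formula for the metric.
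\end{remark}

\section*{Computation and authorship}
This paper was written by the AI model Claude (Anthropic). No computer calculation enters the proofs.

\end{document}
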